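\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp Bounds for the P\'olya Functional]
{A Short Proof of the Sharp Bounds for the P\'olya Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the first Dirichlet eigenvalue and the torsional
rigidity of a bounded convex domain $\Omega\subset\R^2$ obey the sharp bounds
\[
   \frac{\pi^2}{24}<\frac{\lambda_1(\Omega)T(\Omega)}{|\Omega|}
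   <\frac{\pi^2}{12},
\]
conjectured by van den Berg, Buttazzo, and Pratelli and first proved by Deng.
Let $u$ be the torsion function. For the lower bound, we rotate the graph of
$\sqrt{2u}$ to form a convex body in $\R^4$ and compare its parallel bodies
with its dilates. For the upper bound, we use the trial function $f(u)$,
where $f$ is a fixed power series with nonnegative coefficients, and a
two-term recursion for the integrals of $u^k(|\nabla u|^2+2u-1)$. Beyond
textbook facts, the only input is the concavity of $\sqrt u$. Neither the
distribution function of $u$ nor an approximation of the domain is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\Omega\subset\R^2$ is a bounded convex domain,
$\lambda_1=\lambda_1(\Omega)$ is the lowest eigenvalue of its Dirichlet
Laplacian, and $u\in H_0^1(\Omega)$ is its torsion function. Thus
$-\Delta u=1$, or in weak form
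\begin{equation}\label{eq:torsion}
   \int_\Omega\nabla u\cdot\nabla\zeta=\int_\Omega\zeta
   \qquad\hbox{for all }\zeta\in H_0^1(\Omega).
\end{equation}
Write
\[
 A=|\Omega|,\qquad M=\max_\Omega u,\qquad
 T=T(\Omega)=\int_\Omega u=\int_\Omega|\nabla u|^2.
\]
The P\'olya functional $F(\Omega)=\lambda_1T/A$ is unchanged by dilations, and
the classical bound for it is $F\leq1$ \cite{polyaszego}. Its optimal bounds
on convex domains were predicted in \cite[Conjecture~4.2]{bbp}.

Special classes of domains, among them rhombi, triangles, and rectangles, were
treated in \cite{bfnt,banuelos}. Deng \cite{deng} then settled the planar
conjecture. Zhang and Zhou \cite{zhangzhou} found a shorter proof, valid in
every dimension; they credit a manuscript of Colbrook with an earlier
extension of the upper bound to higher dimensions. The lower bound in every
dimension was obtained independently by Amato, Della Pietra, Gavitone, and
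Sannipoli \cite{adgs}. Our purpose is to give a simpler proof of Deng's
theorem.

\begin{theorem}\label{thm:main}
If $\Omega\subset\R^2$ is a bounded convex domain, then
\[
       \frac{\pi^2}{24}<F(\Omega)<\frac{\pi^2}{12}.
\]
Neither constant can be improved: for the triangles and rectangles
\[
 \Omega_\eps=\{(x,y):0<x<1,\ 0<y<\eps(1-2|x-\tfrac12|)\},
 \qquad R_L=(-L/2,L/2)\times(0,1),
\]
one has $F(\Omega_\eps)\to\pi^2/24$ as $\eps\downarrow0$ and
$F(R_L)\to\pi^2/12$ as $L\to\infty$.
\end{theorem}

As in the earlier proofs, the lower bound passes through the following
inequality, conjectured in \cite{hlp} and also first proved in \cite{deng}.

\begin{theorem}[Torsion efficiency]\label{thm:efficiency}
If $\Omega\subset\R^2$ is a bounded convex domain, then $T\geq AM/3$.
\end{theorem}

\subsection{Discussion of the method of proof}

Consider Payne's function and its mean value,
\begin{equation}\label{eq:P}
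     P=|\nabla u|^2+2u,\qquad
     \overline P=\frac1A\int_\Omega P=\frac{3T}{A}.
\end{equation}
Dilate $\Omega$ so that $\lambda_1=\pi^2/4$. This is the value for the strip
$|y|<1$, on which $P\equiv1$. Then $F=\pi^2\overline P/12$, and both bounds
follow from the chain
\begin{equation}\label{eq:chain}
                 \overline P<1<2M\leq2\overline P.
\end{equation}

The first two inequalities come from one identity. If $f$ is the function
that converts the torsion function of the strip into its ground state, then
on $\Omega$
\[
              (\Delta+\lambda_1)f(u)=f''(u)(P-1).
\]
Pairing this with the first eigenfunction gives $1<2M$. That is Payne's
inequality \cite{payne1981}, and the computation is a rescaled form of the one
in \cite[Section~2]{deng}. We observe that pairing the same identity with
$f(u)$ gives the upper bound. It shows that a nonnegative combination of the
moments $\int_\Omega u^k(P-1)$, $k\geq1$, is at most zero, whereas an
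induction makes all of them positive if $\overline P\geq1$. This replaces the
level-set analysis of \cite{deng,zhangzhou}: the coarea formulas, the
differential inequality for the distribution function of $u$, and the
construction and estimation of a trial function from that distribution.

The last inequality in \eqref{eq:chain} is Theorem~\ref{thm:efficiency}. We
read it off from the convex body $\{|z|^2\leq2u(x)\}\subset\R^2\times\R^2$.
This body has volume $2\pi T$, contains a ball of radius $\sqrt{2M}$, and has
total mean curvature at least $4\pi A$. An elementary inequality between these
three quantities, valid for convex bodies in general, finishes the proof.

Two ideas are taken from \cite{zhangzhou,adgs}. One is the use of the sign of
$\nabla P\cdot\nabla u$, on which Zhang and Zhou base both bounds. The other
is that the graph of $\sqrt{2u}$ lies above a hemisphere. The
four-dimensional body takes the place of the tangent-plane estimate, the
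auxiliary integral identities, and the exhaustion by smooth subdomains in
those papers; Remark~\ref{rem:zz} gives the exact relation.

\subsection{Organization of the paper}

Section~\ref{sec:classical} lists the facts we quote and derives from them
what we need about $P$ and $f$. The inequality for convex bodies is proved in
Section~\ref{sec:convex} and applied to the lower bound in
Section~\ref{sec:lower}. Section~\ref{sec:upper} contains the upper bound, and
Section~\ref{sec:sharpness} computes the two limits.

\section{Classical inputs and notation}\label{sec:classical}

The function $u$ is smooth and positive in $\Omega$, continuous on
$\overline\Omega$, and zero on $\partial\Omega$. By the theorem of
Makar-Limanov \cite{makar} (see \cite{kennington} for arbitrary bounded convex
domains in any dimension),
\begin{equation}\label{eq:concave}
                  v=\sqrt{2u}\quad\hbox{is concave on }\overline\Omega.
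\end{equation}
For a convex body $K$, let $|K|$ be its volume and $\Per(K)$ its surface area,
and let $B$ be the closed unit ball. We use two standard facts
\cite{schneider}: surface area is monotone under inclusion of convex bodies,
and
\begin{equation}\label{eq:steiner}
       |K+\eps B|=|K|+\eps\Per(K)+O(\eps^2)\qquad(\eps\downarrow0).
\end{equation}

The next lemma collects known properties of $P$; the bound $P\leq2M$ goes back
to Payne \cite{payne1968}.

\begin{lemma}\label{lem:P}
The function $P$ is not constant, it satisfies $P\leq2M$, and
\begin{equation}\label{eq:sign}
   \tfrac12\nabla P\cdot\nabla u
   =|\nabla u|^2+D^2u(\nabla u,\nabla u)\geq0\qquad\hbox{in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
The equality in \eqref{eq:sign} is the chain rule, and the inequality is
trivial where $\nabla u=0$. At any other point let $\tau$ be a unit vector
orthogonal to $\nabla u$. Since $\Delta u=-1$, the middle expression equals
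$-|\nabla u|^2u_{\tau\tau}$, and $u_{\tau\tau}=v\,v_{\tau\tau}\leq0$ by
\eqref{eq:concave}. This proves \eqref{eq:sign}.

By \eqref{eq:concave}, every critical point of $u$ is a maximum point, so
$\{u=M/2\}$ is a smooth closed curve. Its curvature $-u_{\tau\tau}/|\nabla u|$
is nonzero somewhere, and there $\nabla P\neq0$.

Finally, fix $x\in\Omega$ and $\eps>0$, and let $y$ maximize $P+\eps u$ on the
compact set $\{u\geq u(x)\}\subset\Omega$. If $\nabla u(y)\neq0$, then by
\eqref{eq:sign} a short step in the direction $\nabla u(y)$ increases both $u$
and $P+\eps u$, which is impossible. Hence $\nabla u(y)=0$ and
$P(x)\leq P(y)+\eps u(y)\leq(2+\eps)M$. Let $\eps\downarrow0$.
\end{proof}

Define the entire function
\begin{equation}\label{eq:f}
       f(t)=\prod_{j=1,3,5,\dots}\frac{j^2-1+2t}{j^2}.
\end{equation}
The first factor is $2t$, and every factor has nonnegative coefficients. Thus
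$f(0)=0$ and \emph{all Taylor coefficients of $f$ at $0$ are nonnegative}.
Euler's product for the cosine gives
\begin{equation}\label{eq:cos}
       f\Bigl(\frac{1-s^2}{2}\Bigr)=\cos\frac{\pi s}{2}.
\end{equation}
In particular $f$ is not affine, so $f$ and $f''$ are positive on
$(0,\infty)$.

\begin{lemma}\label{lem:identity}
The function $w=f(u)$ belongs to $H_0^1(\Omega)$, and for all
$\zeta\in H_0^1(\Omega)$
\begin{equation}\label{eq:identity}
   \int_\Omega\zeta f''(u)(P-1)
   =\frac{\pi^2}{4}\int_\Omega w\zeta-\int_\Omega\nabla w\cdot\nabla\zeta.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $u$ is bounded and $f(0)=0$. Differentiating
\eqref{eq:cos} twice gives
\[
       (1-2t)f''(t)-f'(t)=-\frac{\pi^2}{4}f(t)
\]
for $t\leq1/2$, and hence for all $t$ by analyticity. Therefore
\[
   \Delta w=f''(u)|\nabla u|^2-f'(u)=f''(u)(P-1)-\frac{\pi^2}{4}w.
\]
The right side is bounded, so we may test this equation with any
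$\zeta\in H_0^1(\Omega)$.
\end{proof}

\begin{proposition}[Payne]\label{prop:payne}
One has $\lambda_1M>\pi^2/8$.
\end{proposition}

\begin{proof}
By scale invariance we may assume $\lambda_1=\pi^2/4$. If $\zeta$ is a
positive first eigenfunction, the right side of \eqref{eq:identity} vanishes.
Since $\zeta f''(u)>0$ and $P\not\equiv1$, we must have $P>1$ somewhere. Thus
$2M>1$ by Lemma~\ref{lem:P}.
\end{proof}

\section{An inequality for convex bodies containing a ball}\label{sec:convex}

The following is a familiar case of the monotonicity of mixed volumes
\cite{schneider}. We prove it directly, in a form that allows a singular set
on the boundary.

\begin{lemma}\label{lem:convex}
Let $K\subset\R^4$ be a convex body containing a ball of radius $r>0$. Let $S$
be a smooth, relatively open part of $\partial K$ of full surface measure, and
let $H=\kappa_1+\kappa_2+\kappa_3$ be the sum of its principal curvatures
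$\kappa_i\geq0$. Then
\begin{equation}\label{eq:convex}
             r^2\int_SH\dd\sigma\leq3r\Per(K)\leq12|K|.
\end{equation}
\end{lemma}

\begin{proof}
Center the ball at the origin. Then $B\subset r^{-1}K$, so by convexity
\begin{equation}\label{eq:inclusion}
                  K+\eps B\subset(1+\eps/r)K.
\end{equation}
Comparing volumes to first order in $\eps$, by \eqref{eq:steiner}, gives
$\Per(K)\leq4|K|/r$.

Next compare surface areas. Let $\nu$ be the outer unit normal on $S$. The
point of $K$ nearest to $X+\eps\nu(X)$ is $X$, so the map
$X\mapsto X+\eps\nu(X)$ sends $S$ injectively into $\partial(K+\eps B)$. Its
Jacobian is $\prod_i(1+\eps\kappa_i)\geq1+\eps H$. Hence
\[
   \Per(K)+\eps\int_SH\dd\sigma\leq\Per(K+\eps B)\leq(1+\eps/r)^3\Per(K),
\]
and the first-order terms give $\int_SH\dd\sigma\leq3\Per(K)/r$.
\end{proof}

\section{A body of revolution and torsion efficiency}\label{sec:lower}

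\begin{proof}[Proof of Theorem~\ref{thm:efficiency}]
Translate $\Omega$ so that $u(0)=M$, and put
\[
       K=\{(x,z)\in\overline\Omega\times\R^2:|z|\leq v(x)\}.
\]
By \eqref{eq:concave}, $K$ is a convex body. Its section over $x$ is a disc of
area $2\pi u(x)$, so
\begin{equation}\label{eq:volume}
                         |K|=2\pi T.
\end{equation}

The bound $P\leq2M$ says that the gradient of $\sqrt{2M-2u}$ has length at
most $1$ wherever this function is positive. The function vanishes at the
origin, so $2M-2u(x)\leq|x|^2$ on $\overline\Omega$. In particular
$|x|^2\geq2M$ on $\partial\Omega$. Thus $|x|^2+|z|^2\leq2M$ implies
$x\in\overline\Omega$ and $|z|^2\leq2u(x)$; that is,
\begin{equation}\label{eq:ball}
                         \sqrt{2M}\,B\subset K.
\end{equation}

Apart from the curve $\partial\Omega\times\{0\}$, which has zero surface
measure, $\partial K$ is the smooth hypersurface $S$ parametrized by
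$(x,v(x)\cos\theta,v(x)\sin\theta)$ with $x\in\Omega$ and
$\theta\in\R/2\pi\mathbb Z$. Its area element is
\[
       d\sigma=v\sqrt{1+|\nabla v|^2}\dd x\dd\theta=\sqrt P\dd x\dd\theta.
\]
Also, $S$ is the zero set in $\Omega\times\R^2$ of $W=|z|^2/2-u(x)$. We have
$\Delta W=3$ and $\nabla W=(-\nabla u,z)$, so $|\nabla W|^2=P$ on $S$. For the
outer normal $\nu=\nabla W/|\nabla W|$, inequality \eqref{eq:sign} gives
\[
   D^2W(\nu,\nu)=\frac{|z|^2-D^2u(\nabla u,\nabla u)}{|z|^2+|\nabla u|^2}\leq1,
   \qquad\hbox{so}\qquad
   H=\frac{\Delta W-D^2W(\nu,\nu)}{|\nabla W|}\geq\frac2{\sqrt P}.
\]
Consequently
\begin{equation}\label{eq:curvature}
                    \int_SH\dd\sigma\geq4\pi A.
\end{equation}
Inserting \eqref{eq:volume}--\eqref{eq:curvature} into Lemma~\ref{lem:convex}
yields $2M\cdot4\pi A\leq12\cdot2\pi T$, which is $T\geq AM/3$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
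One has $F(\Omega)>\pi^2/24$.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:efficiency} and Proposition~\ref{prop:payne} give
$F\geq\lambda_1M/3>\pi^2/24$.
\end{proof}

\begin{remark}\label{rem:zz}
Since $\Per(K)=2\pi\int_\Omega\sqrt P$, the two steps in \eqref{eq:convex}
give
\[
        4MA\leq3\sqrt{2M}\int_\Omega\sqrt P\leq12T.
\]
These are the two estimates that Zhang and Zhou derive analytically on the
superlevel sets of $u$ \cite[(2.10)--(2.12)]{zhangzhou}. Their identity (2.12)
can be recognized as Minkowski's integral formula for a body of the form $K$.
Here both estimates come from the single inclusion \eqref{eq:inclusion}.
\end{remark}

\section{The upper bound through moments of the
\texorpdfstring{$P$}{P}-function}\label{sec:upper}

For integers $k\geq0$, set
\[
                 m_k=\int_\Omega u^k(P-1).
\]
By \eqref{eq:P}, $m_0=3T-A$.

\begin{lemma}[Moment recursion]\label{lem:moments}
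For every $k\geq1$ one has $(2k+1)m_k>k\,m_{k-1}$.
\end{lemma}

\begin{proof}
For $\eps>0$, the function $\zeta=(u^k-\eps)_+(P-1)$ is Lipschitz with compact
support in $\Omega$. Insert it into \eqref{eq:torsion} and discard the term
$(u^k-\eps)_+\nabla P\cdot\nabla u$, which is nonnegative by \eqref{eq:sign}.
The remaining integrands are uniformly bounded, so letting $\eps\downarrow0$
gives
\[
          m_k\geq k\int_\Omega u^{k-1}|\nabla u|^2(P-1).
\]
Since $|\nabla u|^2=(P-1)+1-2u$, the right side equals
\[
          k\int_\Omega u^{k-1}(P-1)^2+k\,m_{k-1}-2k\,m_k.
\]
The last integral is positive because $P$ is not constant.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower}, only the upper bound remains. Dilate $\Omega$
so that $\lambda_1=\pi^2/4$. By \eqref{eq:f}, the entire function $ff''$ has
an expansion $\sum_{k\geq1}c_kt^k$ whose coefficients are nonnegative and not
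all zero. The series converges uniformly on $[0,M]$, so \eqref{eq:identity}
with $\zeta=w$ and Rayleigh's principle give
\begin{equation}\label{eq:rayleigh}
    \sum_{k\geq1}c_km_k
    =\lambda_1\int_\Omega w^2-\int_\Omega|\nabla w|^2\leq0.
\end{equation}
If $m_0\geq0$, then Lemma~\ref{lem:moments} and induction give $m_k>0$ for all
$k\geq1$, contradicting \eqref{eq:rayleigh}. Hence $3T<A$, and
\[
          F(\Omega)=\frac{\pi^2}{4}\cdot\frac TA<\frac{\pi^2}{12}.\qedhere
\]
\end{proof}

\begin{remark}
The same argument applies to a bounded convex domain in $\R^n$, $n\geq2$. In
Lemma~\ref{lem:P}, replace $u_{\tau\tau}$ by the trace of $D^2u$ on
$(\nabla u)^\perp$, and curvature by mean curvature. The body $K$ then lies in
$\R^{n+2}$, so the exponents $3$ and $4$ in the proof of
Lemma~\ref{lem:convex} become $n+1$ and $n+2$. Nothing else changes, and one
recovers the inequalities
\[
       \frac{\pi^2}{2(n+1)(n+2)}<F(\Omega)<\frac{\pi^2}{12}
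\]
of \cite[Theorem~1.1]{zhangzhou}.
\end{remark}

\section{Sharpness}\label{sec:sharpness}

Both inequalities being proved, each limit needs only a one-sided estimate.
Recall that a rectangle with sides $a$ and $b$ has
$\lambda_1=\pi^2(a^{-2}+b^{-2})$.

We begin with $R_L$, $L>2$. Expanding $\int|\nabla(u-\zeta)|^2\geq0$ and using
\eqref{eq:torsion} gives $T\geq\int(2\zeta-|\nabla\zeta|^2)$ for every
$\zeta\in H_0^1(R_L)$. Take
\[
         \zeta(x,y)=\tfrac12y(1-y)\min\{1,\,L/2-|x|\}.
\]
The region $|x|<L/2-1$ contributes $(L-2)/12$, and the two end squares
contribute an amount independent of $L$. Since $|R_L|=L$ and
$\lambda_1(R_L)>\pi^2$, we get $F(R_L)\geq\pi^2/12-O(1/L)$. Together with the
upper bound, this gives $F(R_L)\to\pi^2/12$.

For $\Omega_\eps$, $0<\eps<1$, let $h(x)=\eps(1-2|x-\frac12|)$ be the height
over $x$. Integration by parts in $y$ and the Cauchy--Schwarz inequality give
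\[
   T=-\int_{\Omega_\eps}\Bigl(y-\frac{h(x)}2\Bigr)u_y
   \leq\Bigl(\frac1{12}\int_0^1h^3\dd x\Bigr)^{1/2}T^{1/2}
   =\Bigl(\frac{\eps^3}{48}\Bigr)^{1/2}T^{1/2}.
\]
As $A=\eps/2$, it follows that $T/A\leq\eps^2/24$. The triangle contains a
rectangle with sides $\sqrt\eps$ and $\eps(1-\sqrt\eps)$, so domain
monotonicity of $\lambda_1$ yields
\[
   F(\Omega_\eps)\leq\frac{\pi^2}{24}
          \Bigl(\eps+\frac1{(1-\sqrt\eps)^2}\Bigr).
\]
Together with the lower bound, this gives $F(\Omega_\eps)\to\pi^2/24$ and
completes the proof of Theorem~\ref{thm:main}.

\end{document}
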